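\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A variational proof for Kadison's problem 13]
{A variational proof of the separable case of Kadison's problem on orthonormal bases of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison's problem from 1967 on orthonormal bases of unitaries was solved in the separable case by He, Tang and Zhang. They showed that $L^2(M,\tau)$ has an orthonormal basis of self-adjoint unitaries whenever $(M,\tau)$ is a separable diffuse tracial von Neumann algebra. We give a shorter, self-contained proof: the successive maximizers of one quadratic form on the self-adjoint unit ball of $M$ are such a basis. No Lyapunov theorem, finite approximation step or diagonalization is needed.
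\end{abstract}

\maketitle

Among the problems that Kadison presented at Baton Rouge in 1967~\cite{Kad67} is the following one\footnote{It is Problem~13 in \cite{Ge03}.}:

\par\vspace{0.03in}
\emph{For a type $\mathrm{II}_1$ factor $M$ with trace $\tau$, can one find an orthonormal basis of $L^2(M,\tau)$ in which every vector is a trace vector?}
\par\vspace{0.03in}

For a group factor the group unitaries are such a basis, and further cases were treated in \cite{Chi73,Pop85,Cho87}. For general separable diffuse finite algebras, De and Mukherjee~\cite{DM23} found bases of self-adjoint operators with uniformly bounded norms. He, Tang and Zhang~\cite{HTZ26} then obtained bases of self-adjoint unitaries, by a proof that incorporates a simplification due to Peterson. He, Tang, Xu and Zhang~\cite{HTXZ26} have since settled the nonseparable case; for separable algebras they appeal to~\cite{HTZ26}.

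This note gives a direct proof of the main result of \cite{HTZ26}. The trace is normalized by $\tau(1)=1$, as it must be if unitaries are to be unit vectors. Separability refers to the predual of $M$, or equivalently to $L^2(M,\tau)$.

\begin{thm}[He--Tang--Zhang]\label{thm:main}
If $\tau$ is a faithful normal trace on a separable diffuse finite von Neumann algebra $M$, then some sequence of self-adjoint unitaries in $M$ is an orthonormal basis of $L^2(M,\tau)$.
\end{thm}

The proof in \cite{HTZ26} has three layers. The Akemann--Weaver Lyapunov theorem~\cite{AW03} supplies one unitary, an inner iteration approximates one operator to one accuracy, and an outer iteration runs through all pairs of an operator from a dense sequence and an accuracy. We replace all three by a single rule for choosing the next basis vector. Beyond elementary Hilbert space theory, we use only the spectral theorem and the weak$^*$ compactness of $K=\{x\in M_{\rm sa}:\|x\|_\infty\le1\}$.

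Recall that the inner product of $x,y\in M_{\rm sa}$ is the real number $\tau(xy)$. Take $b_1,b_2,\ldots\in M_{\rm sa}$ with dense complex span in $L^2(M,\tau)$, scaled so that $\|b_j\|_\infty\le2^{-j}$, and put
\[
   Q(x)=\sum_{j\ge1}\tau(b_jx)^2,\qquad x\in M_{\rm sa}.
\]
By density, $Q(x)>0$ for $x\ne0$. The series converges uniformly on $K$, so $Q$ is weak$^*$ continuous there. For $n=1,2,\ldots$ in turn, \emph{let $u_n$ be any point at which $Q$ attains its maximum on the nonempty weak$^*$ compact set}
\[
   K_n=\{x\in K: x\perp u_1,\ldots,u_{n-1}\}.
\]

\begin{lem}\label{lem:unitary}
Every $u_n$ is a self-adjoint unitary.
\end{lem}

\begin{proof}
If $u_n^2\ne1$, then $u_n$ has a spectral projection $p\ne0$ with $\|u_np\|_\infty<1$. As $M$ has no minimal projections, the real space $pM_{\rm sa}p$ is infinite-dimensional, so it contains some $h\ne0$ orthogonal to $u_1,\ldots,u_{n-1}$. Scale $h$ so that $\|h\|_\infty\le1-\|u_np\|_\infty$. Then both operators $u_n\pm h=(u_np\pm h)\oplus u_n(1-p)$ lie in $K_n$. But
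\[
   Q(u_n+h)+Q(u_n-h)=2Q(u_n)+2Q(h)>2Q(u_n),
\]
which contradicts the choice of $u_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unitary} the sequence $(u_n)$ is orthonormal, so Bessel's inequality gives $\sum_nQ(u_n)\le\sum_j\|b_j\|_2^2<\infty$. Fix $b=b_j$, and let $d$ be its distance in $L^2(M,\tau)$ from the span of all the $u_n$. The self-adjoint operator $r_n=b-\sum_{k<n}\tau(bu_k)u_k$ is orthogonal to $u_1,\ldots,u_{n-1}$, and the Cauchy--Schwarz and Bessel inequalities give $\|r_n\|_\infty\le\|b\|_\infty+\sqrt{n-1}\,\|b\|_2\le\sqrt n$. Thus $r_n/\sqrt n\in K_n$, and
\[
   Q(u_n)\ge\frac{Q(r_n)}{n}\ge\frac{\tau(br_n)^2}{n}
   =\frac{\|r_n\|_2^4}{n}\ge\frac{d^4}{n}.
\]
Summing over $n$ forces $d=0$. So the closed span of $(u_n)$ contains every $b_j$ and equals $L^2(M,\tau)$.
\end{proof}

The same proof works if finitely many orthogonal self-adjoint unitaries $u_1,\ldots,u_m$ are prescribed and the rule is applied only for $n>m$. In particular, as in \cite{HTZ26}, the basis can be made to contain $1$.

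\begin{cor}[\cite{HTZ26}]
Kadison's question has a positive answer for every separable type $\mathrm{II}_1$ factor.
\end{cor}

\begin{proof}
A type $\mathrm{II}_1$ factor has no minimal projections, so Theorem~\ref{thm:main} applies. Each $u_n$ is a trace vector, because $\langle xu_n,u_n\rangle_2=\tau(u_nxu_n)=\tau(x)$ for all $x\in M$.
\end{proof}

\noindent\emph{Acknowledgements.}
The perturbation in Lemma~\ref{lem:unitary} is the device from Lindenstrauss's proof of Lyapunov's theorem~\cite{Lin66}; for operator algebras see \cite{AA91,AW03} and \cite[Section~3]{HTXZ26}. The $\sqrt n$ bound on a remainder and the comparison with the harmonic series come from \cite[Claim~3]{HTZ26}. Finding an extreme point by maximizing a strictly convex function is standard, and the rule defining $u_n$ imitates the variational construction of the eigenvectors of a positive compact operator. What this note adds is the use of one fixed form $Q$ for the whole basis: its strict convexity makes every maximizer unitary, and its finite trace gives completeness for all the $b_j$ at once. The introduction of \cite{HTXZ26} also mentions a separate simplified proof of the general theorem of that paper. We have not seen that text, and our comparisons are with \cite{HTZ26,HTXZ26}.

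\begin{thebibliography}{HTXZ26}

\bibitem[AA91]{AA91}
C.~A. Akemann and J.~Anderson, \emph{Lyapunov theorems for operator algebras}, Mem. Amer. Math. Soc. \textbf{94} (1991), no.~458.

\bibitem[AW03]{AW03}
C.~A. Akemann and N.~Weaver, \emph{Automatic convexity}, J. Convex Anal. \textbf{10} (2003), 275--284.

\bibitem[Chi73]{Chi73}
W.-M. Ching, \emph{Free products of von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{178} (1973), 147--163.

\bibitem[Cho87]{Cho87}
M.~Choda, \emph{Shifts on the hyperfinite $\mathrm{II}_1$-factor}, J. Operator Theory \textbf{17} (1987), 223--235.

\bibitem[DM23]{DM23}
D.~De and K.~Mukherjee, \emph{On the existence of uniformly bounded self-adjoint bases in GNS spaces}, Doc. Math. \textbf{28} (2023), 1381--1392.

\bibitem[Ge03]{Ge03}
L.~Ge, \emph{On ``Problems on von Neumann algebras by R.~Kadison, 1967''}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 619--624.

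\bibitem[HTXZ26]{HTXZ26}
Y.~He, Q.~Tang, Z.~Xu and T.~Zhang, \emph{The solution to Kadison's problem on orthonormal bases of unitaries for type $\mathrm{II}_1$ factors}, arXiv:2608.18405 (2026).

\bibitem[HTZ26]{HTZ26}
Y.~He, Q.~Tang and T.~Zhang, \emph{The separable case of Kadison's problem on orthonormal bases of unitaries for type $\mathrm{II}_1$ factors}, arXiv:2605.15006 (2026).

\bibitem[Kad67]{Kad67}
R.~V. Kadison, \emph{Problems on von Neumann algebras}, unpublished list, Baton Rouge conference, 1967.

\bibitem[Lin66]{Lin66}
J.~Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. \textbf{15} (1966), 971--972.

\bibitem[Pop85]{Pop85}
S.~Popa, \emph{Notes on Cartan subalgebras in type $\mathrm{II}_1$ factors}, Math. Scand. \textbf{57} (1985), 171--188.

\end{thebibliography}

\end{document}
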